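\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tor}{\operatorname{tor}}
\newcommand{\sq}{\operatorname{sq}}
\newcommand{\bm}{\begin{pmatrix}}
\newcommand{\ema}{\end{pmatrix}}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{defi}[theo]{Definition}
\newtheorem{remk}[theo]{Remark}
\newtheorem{ex}[theo]{Example}
\newtheorem{question}[theo]{Question}
\newtheorem*{nota}{Notation}

\begin{document}

\title{The torsion function modulo squares}
\author{Claude}
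\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to a square factor, the Reidemeister torsion function on the geometric component of the character variety of any one-cusped hyperbolic manifold. It is given by a Steinberg symbol of the peripheral eigenvalues. We deduce the parity of its order at ideal points, with no hypothesis on the detected surface, and we prove that it is non-constant for every hyperbolic two-bridge knot. We also show by an example that a criterion for poles stated by B\'enard does not hold in general.
\end{abstract}
\maketitle

\section{Introduction}
The Reidemeister torsion attaches a number to a manifold equipped with an acyclic local system. When the local system moves in an algebraic family this number becomes a rational function, and one would like to read its zeros and poles in the topology of the manifold.
\medbreak

Throughout, $M$ is a compact oriented 3-manifold with torus boundary and hyperbolic interior. We denote by $X$ a geometric component of its $\SL_2(\C)$ character variety, that is, a component containing a lift of the holonomy, and by $\hat X$ the smooth projective model of the curve $X$. The torsion with coefficients in $\C^2$ defines a non-zero rational function $\tor(M)$ on $X$.

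This function was computed by Kitano \cite{Kit} for the figure-eight knot and by Tran \cite{Tran} for two-bridge knots of genus one. Its general study is due to B\'enard \cite{Ben}, for $M$ with the rational homology of a circle. He proved that it has no pole at finite points, and he expects it to be non-constant whenever $M$ is small. In this direction, \cite[Theorem 1.2]{Ben} asserts that it has a pole at an ideal point under three hypotheses: the detected surface consists of parallel copies of a free surface, the residual representation of this surface is non-trivial, and the boundary slope has limiting eigenvalue $1$. Non-constancy is deduced there, conditionally on the second hypothesis, for some families of two-bridge knots.

Since then, Tange, Tran and Ueki \cite{TTU} have shown that all zeros are double for twist knots, and with B\'enard \cite{BTTU} that they are multiple for double twist knots. March\'e and Yoon \cite{MY} have computed the torsion at the parabolic characters of all two-bridge knots. The behaviour of the related torsion polynomial at ideal points is studied in \cite{DFJ,Kiy}.
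\medbreak

Let $(\mu,\lambda)$ be a basis of $\pi_1(\partial M)$. The eigenvalues $m$ and $l$ of $\mu$ and $\lambda$ on a common eigenline are rational functions on a double cover $Y$ of $\hat X$. It is known from \cite{CCGLS} that the Steinberg symbol $\{m,l\}$ is a torsion element of $K_2$. Our main result identifies this element.

\begin{theo}\label{main}
In the group $K_2(\C(Y))$ one has
$$\{-m,-l\}=\{-1,\tor(M)\}.$$
This equation determines $\tor(M)$ up to multiplication by a square of $\C(Y)^*$.
\end{theo}

The essential input is the theorem of Abdurrahman and Venkatesh \cite{AV}, which computes the torsion of a symplectic local system on a \emph{closed} 3-manifold modulo squares. What we add is the contribution of the boundary. The argument applies to any number of boundary tori and does not use hyperbolicity, see Theorem \ref{general}.

Our second result concerns the order $v(\tor(M))$ at a point $v$ of $\hat X$. Suppose that some peripheral trace has a pole at $v$. Then we can choose the basis so that $\Tr\lambda$ is finite at $v$, and $\lambda$ is the boundary slope. We denote by $\zeta^{\pm1}$ the limiting eigenvalues of $\lambda$, and by $d\geq1$ the order of the pole of $\Tr\mu$.

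\begin{theo}\label{orders}
Let $v$ be a point of $\hat X$.
\begin{enumerate}
\item If $v$ is finite and some peripheral element has trace different from $2$ at $v$, then $v(\tor(M))$ is even.
\item If $v$ is an ideal point at which some peripheral trace has a pole, then
$$(-1)^{v(\tor(M))}=(-\zeta)^d.$$
\end{enumerate}
\end{theo}

The first item accounts for the multiple zeros found in \cite{Ben,TTU,BTTU}. The second one needs no information on the surface or on its residual representation, and it allows any root of unity.

\begin{cor}\label{criteria}
The torsion function is non-constant on $X$ in each of the following cases.
\begin{enumerate}
\item The symbol $\{-m,-l\}$ is not zero.
\item Some ideal point satisfies $(-\zeta)^d=-1$, for instance $\zeta=1$ and $d$ is odd.
\item One has $H^1(M,\Z/2)=\Z/2$, and the factor of the $A$-polynomial defined by $X$ has an edge polynomial with a root $\zeta$ of multiplicity $n$ such that $(-\zeta)^n=-1$.
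\end{enumerate}
\end{cor}

Theorem \ref{main} also carries global information, which ideal points alone do not see. Evaluating it on a loop of unitary characters, we confirm B\'enard's expectation for all two-bridge knots.

\begin{theo}\label{twobridge}
Let $M$ be the exterior of a hyperbolic two-bridge knot. Then $\tor(M)$ vanishes at the character of an irreducible $\SU(2)$ representation lying in $X$. In particular it is non-constant, and it has a pole at some ideal point. All its zeros at finite points have even multiplicity.
\end{theo}

When $\zeta=1$ and $d$ is even, Theorem \ref{orders} does not yield the pole announced in \cite[Theorem 1.2]{Ben}. In fact this pole need not exist.

\begin{prop}\label{counter}
There is a hyperbolic once-punctured torus bundle with a geometric component and an ideal point that satisfy all the hypotheses of \cite[Theorem 1.2]{Ben}, and at which $\tor(M)$ has a zero of order $2$.
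\end{prop}

We do not prove non-constancy for every small manifold, and we know no counterexample. The symbol can vanish (Example \ref{limit}), so Theorem \ref{main} alone cannot settle the matter. What remains is the following.

\begin{question}
Is $\tor(M)$ non-constant on $X$ when $\{-m,-l\}=0$?
\end{question}

\begin{nota}
The letter $K$ denotes either $\C$ or the function field of a complex curve, and $K^*/2$ is its group of square classes. Constants, and in particular signs, are trivial in $K^*/2$. We write $D(a)$ for the diagonal matrix with entries $a,a^{-1}$. As in \cite{Ben}, the torsion of a presentation of deficiency one is a determinant of Fox derivatives divided by $\det(\rho(g)-1)$, for a generator $g$.
\end{nota}

Section \ref{sec:symbols} collects what we need on character varieties and on $K_2$. In Section \ref{sec:torsion} we prove Theorem \ref{main}. Section \ref{sec:finite} deals with finite characters and contains the proof of Theorem \ref{twobridge}. Section \ref{sec:ideal} deals with ideal points and ends with the examples.

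\section{Character varieties and symbols}\label{sec:symbols}
In this section we introduce the curve $Y$ (Subsection \ref{sub:curve}) and state the results on $K_2$ that will be used (Subsection \ref{sub:K2}).

\subsection{The eigenvalue curve}\label{sub:curve}
There is a tautological representation $\rho\colon\pi_1(M)\to\SL_2(\C(X))$, whose traces are the trace functions. A point $v\in\hat X$ is \emph{finite} if all trace functions are regular at $v$, and \emph{ideal} otherwise. At a finite point, $\rho$ can be conjugated into $\SL_2(\cO_v)$, where $\cO_v$ is the valuation ring. See \cite[Sections 2 and 3]{Ben} for these facts. Lifts of the holonomy are acyclic \cite{MFP}, hence so is $\rho$, and its torsion is the function $\tor(M)\in\C(X)^*$.

By Thurston's theorem the holonomy character is a smooth point of the character variety, and $\Tr\mu$ is a local coordinate there. Thus $(\Tr\mu)^2-4$ has a simple zero, and adjoining a root $m$ of $m+m^{-1}=\Tr\mu$ gives a quadratic extension of $\C(X)$. We denote by $Y$ the smooth projective curve with this function field. Over $\C(Y)$ we can conjugate $\rho$ so that
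$$\rho(\mu)=D(m),\qquad \rho(\lambda)=D(l).$$
The curve $Y$ does not depend on the basis. The map $Y\to\hat X$ is unramified over every point at which some peripheral trace is infinite or different from $\pm2$.

\subsection{Symbols}\label{sub:K2}
By Matsumoto's theorem, $K_2(K)$ is the abelian group generated by symbols $\{a,b\}$, with $a,b\in K^*$, which are bimultiplicative and satisfy $\{z,1-z\}=0$. We write it additively. The symbols are antisymmetric, and $\{-1,a\}$ depends only on the square class of $a$.

\begin{theo}[{\cite[Theorem 1.8]{Sus}}]\label{suslin}
Every element of $K_2(K)$ killed by $2$ has the form $\{f,-1\}$ with $f\in K^*$.
\end{theo}

\begin{theo}[{\cite[\S6]{Sus}, \cite[\S8]{Mil71}}]\label{H2}
The stabilization map $H_2(\SL_2(K),\Z)\to K_2(K)$ is an isomorphism. It sends the class of the torus defined by the commuting matrices $D(a)$ and $D(b)$ to $2\{a,b\}$.
\end{theo}
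For a general infinite field of characteristic not $2$ this map is onto, and its kernel is the cube $I^3$ of the fundamental ideal of the Witt ring. For our fields $I^2=0$ by Tsen's theorem.
\medbreak

Let now $K=\C(Y)$. A point $y\in Y$ defines a homomorphism $\partial_y\colon K_2(K)\to\C^*$, the \emph{tame symbol}:
$$\partial_y\{f,g\}=(-1)^{v_y(f)v_y(g)}\,\frac{f^{v_y(g)}}{g^{v_y(f)}}(y).$$
For a loop $\gamma$ based at $y_0$ and avoiding the zeros and poles of $f$ and $g$, set
$$r_\gamma(f,g)=\exp\frac1{2\pi i}\left(\int_\gamma\log f\,\frac{dg}g-\log g(y_0)\int_\gamma\frac{df}f\right),$$
where $\log f$ is continued along $\gamma$. This is the \emph{regulator} of Beilinson and Deligne, see \cite{Del}. It depends only on the homotopy class of $\gamma$ in the complement of these points. If $\{f,g\}=\{f',g'\}$, then $r_\gamma(f,g)=r_\gamma(f',g')$ for every loop on which both sides are defined. It has been applied to $\{m,l\}$ in \cite{CCGLS,LW}. Note that
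\begin{equation}\label{winding}
r_\gamma(-1,f)=(-1)^{w},\quad\text{where $w$ is the winding number of $f$ along $\gamma$.}
\end{equation}

\begin{lem}\label{injective}
If $\{-1,f\}=0$ in $K_2(\C(Y))$, then $f$ is a square.
\end{lem}
\begin{proof}
By (\ref{winding}) all winding numbers of $f$ are even. Hence $\sqrt f$ is a single-valued meromorphic function on $Y$, and it is rational.
\end{proof}

\section{The Reidemeister torsion modulo squares}\label{sec:torsion}
In this section we prove Theorem \ref{main}. We first show that the square class of the torsion depends only on the boundary. Then we compute it on a few bordisms, which realize the defining relations of $K_2$.

\subsection{The square class}
For $(a,b)\in K^*\times K^*$ different from $(1,1)$, let $T(a,b)$ be the oriented torus $S^1\times S^1$ with the $\SL_2(K)$ local system of holonomies $D(a)$ and $D(b)$. It is acyclic, with torsion $\pm1$. We write $-T(a,b)$ for the opposite orientation.

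\begin{defi}
A \emph{bordism} is a compact oriented 3-manifold $N$, possibly disconnected, with an $\SL_2(K)$ local system and an identification of $\partial N$ with a possibly empty union of tori $\pm T(a,b)$.
\end{defi}

The boundary of a bordism is acyclic, so $H^*(N,\partial N)\simeq H^*(N)$ for the twisted cohomology. The cup product and the determinant on $K^2$ then give perfect pairings $H^i(N)\times H^{3-i}(N)\to K$. Choose bases in degrees $0$ and $1$, and take the dual bases in degrees $3$ and $2$. A change of basis with matrix $g$ multiplies the resulting torsion by $\det(g)^{\pm2}$. We therefore get a square class
$$\sq(N)\in K^*/2.$$
It is the class of the usual torsion if $N$ is acyclic, and it is the invariant of \cite{AV}, up to sign, if $N$ is closed. It is multiplicative under disjoint union, independent of the orientation, and compatible with field extensions.

\begin{lem}\label{gluing}
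If $N$ is obtained from a bordism $N'$ by gluing pairs of boundary components $T(a,b)$ and $-T(a,b)$, then $\sq(N)=\sq(N')$.
\end{lem}
\begin{proof}
Let $S\subset N$ be the union of the gluing tori. There is an exact sequence of based complexes
$$0\to C^*(N)\to C^*(N')\to C^*(S)\to0,$$
whose last term is acyclic with torsion $\pm1$. The isomorphism $H^*(N)\to H^*(N')$ preserves the pairings, since both spaces are identified with $H^*(N,S\cup\partial N)=H^*(N',\partial N')$. We conclude by the multiplicativity of the torsion \cite{Mil66}.
\end{proof}

\subsection{Closed manifolds}
Let $N$ be closed and connected, let $R$ be a ring containing $1/2$, and let $\rho\colon\pi_1(N)\to\SL_2(R)$. The second equivariant \'etale Chern class of $\rho$ modulo $2$, evaluated on the fundamental class of $N$, is an element $c_{\rm et}(N,\rho)$ of $H^1_{\rm et}(\operatorname{Spec}R,\mu_2)$. It is natural in $R$, and for a field it is a square class.

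\begin{theo}[{\cite[Theorem 2.1]{AV}}]\label{AV}
Over any field of characteristic not $2$, the square class of the torsion of $(N,\rho)$ is $\pm c_{\rm et}(N,\rho)$.
\end{theo}

\begin{prop}\label{closed}
If a bordism $N$ is closed, then $\sq(N)=1$.
\end{prop}
\begin{proof}
We may assume that $N$ is connected and $K\neq\C$. The holonomy $\rho$ takes its values in $\SL_2(\C[U])$ for some smooth affine curve $U$ with function field $K$. It defines a complex vector bundle $E$ on $N\times U(\C)$, flat along $N$. Under the comparison isomorphism $H^1_{\rm et}(U,\mu_2)\simeq H^1(U(\C),\Z/2)$, the value of $c_{\rm et}(N,\rho)$ on a loop $\gamma$ is the integer $\langle c_2(E),[N\times\gamma]\rangle$ reduced modulo $2$.

On $N\times\gamma$, extend the flat connection along $N$ to a connection. Its curvature $\Omega$ is divisible by $ds$, where $s$ is the parameter of $\gamma$. Hence $\Omega\wedge\Omega=0$, and the integer vanishes by Chern--Weil theory. So $c_{\rm et}(N,\rho)$ is trivial, and Theorem \ref{AV} applies.
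\end{proof}

\subsection{Bordisms of tori}
Let $\mathcal A$ be the free abelian group on the tori $T(a,b)$. Let $\mathcal B\subset\mathcal A$ be the subgroup of boundaries of bordisms. If $N$ and $N'$ have the same boundary in $\mathcal A$, then $N\sqcup-N'$ can be glued into a closed bordism. By Lemma \ref{gluing} and Proposition \ref{closed} we get $\sq(N)=\sq(N')$. Thus $\sq$ defines a homomorphism
$$\sq\colon\mathcal B\to K^*/2.$$
Oriented bordism and homology agree in degree $2$, so Theorem \ref{H2} gives
\begin{equation}\label{bounds}
\sum n_iT(a_i,b_i)\in\mathcal B\iff2\sum n_i\{a_i,b_i\}=0.
\end{equation}

\begin{lem}\label{models}
For $a,b,c,f\in K^*$ with $c\neq1$, the following elements lie in $\mathcal B$ and have the indicated square classes:
\begin{enumerate}
\item $\sq\big(T(a,b)+T(b,a)\big)=1$, if $(a,b)\neq(1,1)$;
\item $\sq\big(T(a,c)+T(b,c)-T(ab,c)\big)=c$;
\item $\sq\big(T(f,-1)\big)=1$.
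\end{enumerate}
\end{lem}
\begin{proof}
The first element bounds a thickened torus. The second one bounds the product of a pair of pants and a circle, with a diagonal local system of holonomy $D(c)$ along the circle. This bordism is acyclic, and its torsion is $\pm\det(D(c)-1)=\mp(c-1)^2/c$.

For the third one, take the orientable twisted $I$-bundle over the Klein bottle. Its fundamental group is $\langle\alpha,\beta\mid\alpha\beta\alpha^{-1}\beta\rangle$, and its peripheral subgroup is generated by $\beta$ and $\alpha^2$. Put
$$\rho(\alpha)=\bm0&1\\-1&0\ema,\qquad\rho(\beta)=D(f).$$
For a suitable orientation the boundary is $T(f,-1)$. The Fox derivative of the relator with respect to $\beta$ is $\alpha+\beta^{-1}$. Hence the torsion is $\det(\rho(\alpha)+\rho(\beta)^{-1})/\det(\rho(\alpha)-1)=2/2$.
\end{proof}

\begin{lem}\label{steinberg}
For $z\in K\setminus\{0,1\}$, the torus $T(z,1-z)$ lies in $\mathcal B$, and its square class is $z(1-z)$.
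\end{lem}
\begin{proof}
By extension of scalars it is enough to treat two cases: $K=\C$, or $K=\C(z)$ with $z$ an indeterminate. In both cases the torus bounds by (\ref{bounds}). In the first case all square classes are trivial. In the second one, let $h\in\C(z)^*/2$ be the class to be found.

Pass to the field $\C(s)$ with $s^2=z$. There $2\{s,1-z\}=\{z,1-z\}=0$, so $T(s,1-z)$ bounds too, and $2T(s,1-z)$ has trivial square class. Lemma \ref{models}(2), applied to $2T(s,1-z)-T(z,1-z)$, shows that $h$ becomes equal to $1-z$ in $\C(s)^*/2$. The kernel of $\C(z)^*/2\to\C(s)^*/2$ is $\{1,z\}$. Hence $h$ is $1-z$ or $z(1-z)$.

By Lemma \ref{models}(1) we may exchange the roles of $z$ and $1-z$, so $h$ is also $z$ or $z(1-z)$. The only common value is $z(1-z)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
We prove a more general statement.

\begin{theo}\label{general}
If $N$ is a bordism with boundary $\sum n_iT(a_i,b_i)$, then
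$$\sum n_i\{-a_i,-b_i\}=\{-1,\sq(N)\}\quad\text{in }K_2(K).$$
\end{theo}
\begin{proof}
Let $\Psi\colon\mathcal A\to K_2(K)$ be the homomorphism sending $T(a,b)$ to $\{-a,-b\}$. Let $\mathcal B_0$ be the subgroup of those $\xi\in\mathcal B$ for which $\Psi(\xi)=\{-1,\sq(\xi)\}$. We must show that $\mathcal B_0=\mathcal B$. Since $\{-1,-1\}=0$, we have
\begin{align*}
\{-a,-b\}+\{-b,-a\}&=0,\\
\{-a,-c\}+\{-b,-c\}-\{-ab,-c\}&=\{-1,c\},\\
\{-f,1\}&=0,\\
\{-z,-(1-z)\}&=\{-1,z(1-z)\}.
\end{align*}
So the four families of Lemmas \ref{models} and \ref{steinberg} lie in $\mathcal B_0$.

Denote by $[a,b]$ the class of $T(a,b)$ in $\mathcal A/\mathcal B_0$, and put $[1,1]=0$. The first family shows that $[a,b]$ is antisymmetric. The second one shows that $a\mapsto[a,c]$ is a homomorphism for $c\neq1$. In particular $[1,c]=0=[c,1]$, so this also holds for $c=1$. The fourth family gives $[z,1-z]=0$. Hence there is a homomorphism
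$$\sigma\colon K_2(K)\to\mathcal A/\mathcal B_0,\qquad\sigma\{a,b\}=[a,b].$$
The third family says that $\sigma\{f,-1\}=0$ for every $f$.

Now take $\xi=\sum n_iT(a_i,b_i)$ in $\mathcal B$. By (\ref{bounds}) and Theorem \ref{suslin}, we have $\sum n_i\{a_i,b_i\}=\{f,-1\}$ for some $f$. Applying $\sigma$, we find that $\xi\in\mathcal B_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
With its tautological representation over $\C(Y)$, the manifold $M$ is an acyclic bordism with boundary $\pm T(m,l)$. Theorem \ref{general} gives the equation up to sign, and the sign is irrelevant because the right-hand side is killed by $2$. The last assertion is Lemma \ref{injective}.
\end{proof}

\section{The case of a finite character}\label{sec:finite}
In this section we prove the first item of Theorem \ref{orders} (Subsection \ref{sub:even}) and then Theorem \ref{twobridge} (Subsection \ref{sub:twobridge}).

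\subsection{Multiplicity of the zeros}\label{sub:even}
Theorem \ref{main} gives the parity at the finite points over which $Y$ is unramified. The classical argument with the linking form also covers the remaining points in the statement, so we use it instead.

\begin{proof}[Proof of Theorem \ref{orders}(1)]
Conjugate $\rho$ into $\SL_2(\cO_v)$, and let $g$ be a peripheral element whose trace at $v$ is not $2$. Then $\rho(g)-1$ is invertible over $\cO_v$. As $g$ is central in $\pi_1(\partial M)$, this forces $H^*(\partial M,\cO_v^2)=0$.

The residual representation has no invariant vector either, so $H^1(M,\cO_v^2)$ is torsion-free. Since $\rho$ is acyclic over $\C(X)$, the only non-zero cohomology module is the torsion module $H=H^2(M,\cO_v^2)\simeq H^2(M,\partial M;\cO_v^2)$. The order $v(\tor(M))$ is the length of $H$, see \cite[Section 5]{Ben}.

Poincar\'e duality gives a non-degenerate linking form $H\times H\to\C(X)/\cO_v$. It is skew-symmetric, because $M$ has dimension $3$ and the pairing on the coefficients is skew-symmetric. As $2$ is invertible, $H$ is an orthogonal sum of pairs of isomorphic cyclic modules. Its length is even.
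\end{proof}

\subsection{Two-bridge knots}\label{sub:twobridge}
Let $M$ be the exterior of a hyperbolic two-bridge knot, with meridian $\mu$ and longitude $\lambda$. Let $\epsilon\colon\pi_1(M)\to\{\pm1\}$ be the non-trivial homomorphism. It acts on characters by multiplication.

We use the cone structures on $S^3$ that are singular along the knot. A lift of the holonomy of a spherical structure is a pair $(\rho^+,\rho^-)$ of $\SU(2)$ representations, acting on $S^3=\SU(2)$ by $u\mapsto\rho^+u(\rho^-)^{-1}$. The following statement gathers the orbifold theorem \cite{BLP}, the description of the Euclidean transition \cite{Por,PW}, and local rigidity \cite{HK,Wei,PW}.

\begin{theo}\label{cone}
There is an angle $\alpha_0\in(0,\pi)$ and a family of cone structures with cone angle $\alpha\in(0,\pi]$, which are hyperbolic for $\alpha<\alpha_0$, Euclidean for $\alpha=\alpha_0$ and spherical for $\alpha>\alpha_0$. It has the following properties.
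\begin{enumerate}
\item The family is continuous on both sides of $\alpha_0$, and it tends to the complete structure as $\alpha\to0$. For $\alpha=\pi$ it is the quotient of the round sphere by a dihedral group.
\item As $\alpha\to\alpha_0$, the length of the knot tends to $0$. For suitable lifts, the hyperbolic holonomy character and the characters $\chi^\pm_\alpha$ of $\rho^\pm$ all tend to the character $\chi_0$ of the rotational part of the Euclidean holonomy.
\item All these characters are irreducible, and they are smooth points of the character variety.
\end{enumerate}
\end{theo}

Choose the lifts so that the family starts on $X$. A path of smooth points stays in one component, so $\chi_0$ and all the $\chi^\pm_\alpha$ lie in $X$. They form a path from $\chi^-_\pi$ to $\chi^+_\pi$ through $\chi_0$. Along this path $\Tr\mu\in(-2,2)$. We lift it to a path $c$ in $Y$ by choosing the eigenvalue $m$ with positive imaginary part. At both ends of $c$ we have $m=i$.

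\begin{lem}\label{length}
One has $\int_c dl/l=\pm2\pi i$.
\end{lem}
\begin{proof}
For $\alpha>\alpha_0$, conjugate the holonomy so that $\mu$ fixes pointwise the great circle of diagonal matrices. Then $\rho^+(\mu)=\rho^-(\mu)=D(m)$, and we may assume that $m$ has positive imaginary part. We have $\rho^\pm(\lambda)=D(e^{i\theta^\pm})$, where we choose $\theta^+$ and $\theta^-$ continuous in $\alpha$ and equal at $\alpha_0$.

The longitude translates the great circle by $\theta^+-\theta^-$. Up to a fixed sign, this number is therefore congruent modulo $2\pi$ to the length of the knot. Both are continuous and tend to $0$ at $\alpha_0$, so they are equal.

For $\alpha=\pi$, the dihedral group has order $2p$ with $p$ odd. It is generated by maps $(z_1,z_2)\mapsto(\omega z_1,\omega^qz_2)$ and $(z_1,z_2)\mapsto(\bar z_1,\bar z_2)$, where $\omega=e^{2\pi i/p}$. The preimage of the knot consists of the axes of its $p$ involutions. These great circles are permuted transitively, and the stabilizer of each one has order $2$ and fixes it pointwise. So the knot has length $2\pi$, and $\int_cdl/l=i(\theta^+(\pi)-\theta^-(\pi))=\pm2\pi i$.
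\end{proof}

\begin{proof}[Proof of Theorem \ref{twobridge}]
For $\alpha=\pi$, an element $g$ with $\epsilon(g)=-1$ maps to an involution of the dihedral group. This involution is conjugate to the image of $\mu$, so $\chi^\pm_\pi(g)=0$. Hence $\epsilon$ fixes the smooth points $\chi_\pi^\pm$, and it preserves $X$. It lifts to the involution
$$j(\chi,m,l)=(\epsilon\chi,-m^{-1},l^{-1})$$
of $Y$, which fixes both ends of $c$. Let $\gamma$ be the loop that follows $c$ and comes back along $j(c)$. This is the symmetry by which Porti \cite{Por} continues the spherical structures beyond the angle $\pi$.

Along $\gamma$, the function $m$ stays on the upper half of the unit circle. Let $L$ be the branch of $\log(-m)$ with imaginary part in $(-\pi,0)$. It is single-valued on $\gamma$, and $L+L\circ j=-i\pi$. Since $j^*(dl/l)=-dl/l$, Lemma \ref{length} gives
$$\int_\gamma L\,\frac{dl}l=\int_c(L+L\circ j)\,\frac{dl}l=\pm2\pi^2.$$
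The winding number of $m$ is zero, so $r_\gamma(-m,-l)=e^{\mp i\pi}=-1$.

Suppose that $\tor(M)$ does not vanish on $\gamma$. It has no pole there \cite[Theorem 1.1]{Ben}, so Theorem \ref{main} and (\ref{winding}) show that its winding number along $\gamma$ is odd. But an $\SU(2)$ representation is conjugate to its complex conjugate, so $\tor(M)$ is real on $\gamma$ and its winding number is zero. This contradiction shows that $\tor(M)$ vanishes at a point of $\gamma$, which is an irreducible unitary character. As $\tor(M)$ is not the zero function, it is non-constant. It therefore has a pole, necessarily at an ideal point.

It remains to check that Theorem \ref{orders}(1) applies at every finite point. At a reducible character of $X$, the square of an eigenvalue of $\mu$ is a root of the Alexander polynomial (see \cite{CCGLS}), so $\Tr\mu\neq2$. At an irreducible character with $\Tr\mu=2$, one has $\Tr\lambda=-2$ by Riley's computation for two-bridge knots \cite{Ril}.
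\end{proof}

\begin{ex}
For the figure-eight knot, $\tor(M)=2-2x$ with $x=\Tr\mu$, up to sign \cite{Kit}. Here $\alpha_0=2\pi/3$, and the loop $\gamma$ lies over $-1\leq x\leq1$. It passes through the double zero $x=1$.
\end{ex}

\section{The torsion at ideal points}\label{sec:ideal}
In this section we finish the proofs of Theorem \ref{orders} and Corollary \ref{criteria}. Then we prove Proposition \ref{counter}, and we give an example with vanishing symbol.

\subsection{The parity of the order}
\begin{proof}[Proof of Theorem \ref{orders}(2)]
Let $y\in Y$ lie over $v$. The map $Y\to\hat X$ is unramified at $y$, so $v_y$ restricts to $v$ on $\C(X)$. The valuation at $y$ of the eigenvalue is a non-zero homomorphism $\pi_1(\partial M)\to\Z$. In the chosen basis, $v_y(l)=0$ and $v_y(m)=\pm d$, and $l(y)=\zeta^{\pm1}$. Applying $\partial_y$ to Theorem \ref{main}, we get
$$(-\zeta)^{\pm d}=\partial_y\{-m,-l\}=\partial_y\{-1,\tor(M)\}=(-1)^{v(\tor(M))}.$$
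The right-hand side is its own inverse, and the formula follows.
\end{proof}

\begin{remk}
The same proof shows that the order is even at an ideal point where the peripheral traces are all finite and not all equal to $\pm2$.
\end{remk}

\begin{proof}[Proof of Corollary \ref{criteria}]
A constant is a square and has order $0$ at every point. This gives the first two items.

In the third case, a theorem of Dunfield \cite[Corollary 3.2]{Dun} says that restriction to the boundary is birational on $X$. Hence $(m,l)$ maps $Y$ birationally onto a plane curve $A(m,l)=0$. Choose the basis so that the edge polynomial in question is $A(0,l)$. The multiplicity $n$ is the intersection number of this curve with the line $m=0$ at $(0,\zeta)$. So $n=\sum v_y(m)$, where $y$ runs over the points of $Y$ above $(0,\zeta)$. Since $(-\zeta)^n=-1$, one of these points has $(-\zeta)^{v_y(m)}\neq1$. By Theorem \ref{orders}(2), the order of the torsion is odd there.
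\end{proof}

\subsection{An ideal point with eigenvalue one and no pole}
Let $F$ be the once-punctured torus, with $\pi_1(F)=\langle a,b\rangle$. The automorphism
$$\psi(a)=ab^2,\qquad\psi(b)=bab^2$$
fixes $\lambda=aba^{-1}b^{-1}$ and has trace $4$ on homology. Let $M_1$ and $M$ be the hyperbolic bundles with monodromies $\psi$ and $\psi^2$. We write $t$ for the stable letter of $\pi_1(M_1)$, so that $tgt^{-1}=\psi(g)$. Then $\mu=t^2$ and $\lambda$ form a peripheral basis for $M$.

\subsubsection{The component}
For a representation of $\pi_1(M_1)$, put $x=\Tr b$, $y=\Tr a$ and $z=\Tr ab$. The equalities $\Tr\psi(a)=y$ and $\Tr\psi(b)=x$ give $xz=2y$ and $z=x(y-1)$. Hence
$$y=x^2/e,\qquad z=2x/e,\qquad\text{where }e=x^2-2.$$
Write $x=q+q^{-1}$, $\delta=q-q^{-1}$ and $r^2=1-x^2$, and set
$$P=\frac1e\bm x/q&r\delta q\\r\delta/q&xq\ema,\qquad Q=D(q),\qquad T=\bm r/q&q\\-1/q&rq\ema.$$
The matrices $P$ and $Q$ have determinant $1$, the traces of $P$ and $PQ$ are $y$ and $z$, and $\det T=r^2+1=-e$. With $P_1=PQ^2$, multiplying out gives $TP=P_1T$ and $TQ=QP_1T$.

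Since $\psi^2$ is the identity on homology modulo $2$, we can change the sign of $a$ and define a representation of $\pi_1(M)$ by
$$\rho(a)=-P,\qquad\rho(b)=Q,\qquad\rho(\mu)=T^2/\det T.$$
Its character depends only on $x$. A lift of the holonomy of $M_1$ satisfies the above trace equations and is irreducible on $\pi_1(F)$. So for some value of $x$, the representation $\rho$ is a lift of the holonomy of $M$. These characters therefore form a geometric component $X$, with $\C(X)=\C(x)$.

\begin{lem}\label{formula}
On $X$ one has $\tor(M)=\pm4/(x^2-2)$.
\end{lem}
\begin{proof}
The torsion is $\pm\det(1-\Phi)$, where $\Phi$ is the monodromy acting on $H^1(F,\rho)$. For $\xi=\pm1$, let $\rho_\xi$ send $a$ to $-P$ and $b$ to $\xi Q$. Then $\rho_\xi\circ\psi=T\rho_{-\xi}T^{-1}$. So $u\mapsto T^{-1}u\circ\psi$ defines a map $\Phi_\xi\colon H^1(F,\rho_\xi)\to H^1(F,\rho_{-\xi})$, and $\Phi=(\det T)\,\Phi_{-1}\Phi_1$.

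Represent each class by the cocycle $u$ with $u(b)=0$, and take $u(a)$ as coordinate. Then $u(\psi a)=u(a)$ and $u(\psi b)=\xi Qu(a)$. After subtracting a coboundary we find
$$\Phi_\xi=T^{-1}-(P+1)(1+\xi Q)^{-1}T^{-1}\xi Q=(P+1)N_\xi(P_1+1)^{-1},$$
where $N_\xi=(1+\xi Q)^{-1}T^{-1}(1-\xi Q)$. In particular $\det\Phi=1$. Explicitly,
$$N_\xi=\frac1{\det T}\left(\frac{1-q}{1+q}\right)^{\xi}\bm rq&\xi\\\xi&-r/q\ema.$$
The matrix $G=(P_1+1)^{-1}(P+1)$ has determinant $1$ and equals $(Q^{-2}+1+P_1^{-1}+P)/(y+2)$. From this expression,
$$G=\bm g/q&k\\-k&gq\ema\quad\text{for some $g,k$ with }g^2+k^2=1.$$
Therefore
$$\Tr\Phi=(\det T)\Tr(GN_{-1}GN_1)=\frac{2(g^2+k^2)(r^2-1)}{\det T}=2+\frac4{x^2-2},$$
and $\det(1-\Phi)=2-\Tr\Phi=-4/(x^2-2)$.
\end{proof}

\subsubsection{The ideal point}
\begin{proof}[Proof of Proposition \ref{counter}]
By Lemma \ref{formula}, the torsion has a double zero at the ideal point $x=\infty$. Both
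$$\Tr\rho(\mu)=\frac{x^2(x^2-1)}{x^2-2}-2\quad\text{and}\quad\Tr\rho(\lambda)=x^2-y^2+z^2-2$$
are equivalent to $x^2$ there. So one of $\mu\lambda^{\pm1}$ is the boundary slope, with $\zeta=1$ and $d=2$.

Let $\Sigma$ be an essential surface associated to this point by the construction of \cite{CS}. Every loop in $\Sigma$ has finite trace at $x=\infty$, so no component of $\Sigma$ is a fibre. By Floyd and Hatcher \cite[Theorem 1.1]{FH}, $M$ contains no closed essential surface. Moreover, the connected orientable essential surfaces other than the fibre are classified by the minimal $\psi^2$-invariant edge paths in the Farey graph. See also the account in \cite{Seg}. These paths lie in the strip of triangles invariant under $\psi$. One side of this strip has vertices $\psi^n(b)$, and the other one has vertices $\psi^n(a)$ and $\psi^n(ab)$, for $n\in\Z$.

The surface of a path is a stack of saddles, one for each edge, or the boundary of a neighbourhood of this stack. Let $w_-,w,w_+$ be consecutive vertices, with signs chosen so that $w_-+w_+=kw$ with $k\geq2$. Take coordinates on the plane covering the torus in which $w=(1,0)$, $w_-=(0,1)$ and $w_+=(k,-1)$. In the band $\mathbb R\times[0,1]$, the lower saddles join $[n,n+1]\times\{0\}$ to $[n,n+1]\times\{1\}$. The upper ones join $[n,n+1]\times\{1\}$ to $[n+k,n+k+1]\times\{0\}$. Crossing one saddle of each kind gives a two-sided loop, freely homotopic to the $k$-th power of the simple closed curve $w$.

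The trace of $\rho(\psi^n(b))$ is $\pm x$, so all its non-trivial powers have infinite trace at our point. Hence the path of a component of $\Sigma$ avoids all the vertices $\psi^n(b)$, and it is the other side of the strip. The components of $\Sigma$ are therefore isotopic, hence parallel. They are free because $M$ is small.

Finally, $a$, $ab$ and $ab^2$ are consecutive on this path, with $k=2$. So $(ab)^2$ is conjugate into $\pi_1(\Sigma)$. Its trace $z^2-2$ tends to $-2$, and the residual representation is non-trivial.
\end{proof}

\subsection{A manifold with vanishing symbol}
\begin{ex}\label{limit}
For the figure-eight knot, $l+l^{-1}=m^4-m^2-2-m^{-2}+m^{-4}$. So at each ideal point one of $lm^{\pm4}$ tends to $1$. The monodromy acts on the twisted cohomology of the fibre with characteristic polynomial $s^2-2xs+1$, where $x=\Tr\mu$.

Let $M$ be the four-fold cyclic cover, which is a once-punctured torus bundle and hence is small. Restrict the representations to $M$, and multiply them by the sign character that is $-1$ on $\mu^4$ and trivial on the fibre. We obtain a geometric component on which $x^2$ is a rational function, and
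$$\tor(M)=\pm\prod_{s^4=-1}(s^2-2xs+1)=\pm(4x^2-2)^2.$$
By Theorem \ref{main} the symbol vanishes, although the torsion is not constant. The boundary slopes are $\mu^4\lambda^{\pm1}$, and $\zeta=-1$ at every ideal point. In particular this component detects no boundary slope with eigenvalue $1$, which answers \cite[Question 1.5]{Ben} in the negative.
\end{ex}

\end{document}
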